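\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{corA}{Corollary \ref{cor:unit}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Kst}{K^{\mathrm{st}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\FP}{\mathrm{FPdim}}

\begin{document}

\begin{center}
{\Large\bf Cyclotomic rings and stable categories\\[3pt] of finite tensor categories}
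\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent{\sc Abstract}\\[3pt]
For a prime power $n$, the ring $\Z[\zeta_n]$ of cyclotomic integers is the Grothendieck
ring of the stable category of a finite-dimensional Hopf algebra. For general $n$, the
published solution of Khovanov's problem of categorifying $\Z[\zeta_n]$ passes to a further
Verdier quotient. We show that stable categories alone reach beyond prime powers:
for every $n=2^i3^j5^k$ with $j,k\ge1$ there is a finite tensor category whose stable
Grothendieck ring is $\Z[\zeta_n]$, with $\zeta_n$ the class of an invertible object.
It consists of modules over a quantum exterior algebra in a fusion category of type
$E_8$, and is the representation category of a finite-dimensional weak Hopf algebra.
We also show that no Hopf algebra with the Chevalley property has this property for such $n$.

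\tableofcontents

\section{Introduction}

The Grothendieck ring of a finite tensor category has a character that is positive on all
non-zero objects, the Frobenius--Perron dimension. It can therefore never be a ring
$\Z[\zeta_n]$ of cyclotomic integers with $n\ge3$. Passing to the stable category removes this
obstacle, because the projective objects then become zero and their classes turn into
relations. Khovanov \cite{Kh} used this to categorify $\Z[\zeta_p]$ for a prime $p$: the free graded
module over $\Bbbk[\partial]/(\partial^p)$ has class $1+q+\dots+q^{p-1}$, which is the
cyclotomic polynomial $\Phi_p(q)$. Placing the generator in degree $p^{r-1}$ gives $\Phi_{p^r}(q)$, and
in characteristic zero one uses a quantum line. Khovanov posed the problem of
categorifying $\Z[\zeta_n]$ for general $n$.

If $n$ is not a prime power, then $\Phi_n$ has negative coefficients and is not the Hilbert
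series of an algebra. Mirmohades \cite{Mi}, for a product of two odd primes, and Laugwitz
and Qi \cite{LQ}, for all $n$, get around this by dividing a stable category by a thick tensor ideal.
This leaves the question whether the second quotient is necessary:

\begin{quote}
\emph{If the stable category of a finite tensor category categorifies $\Z[\zeta_n]$, with $\zeta_n$ the
class of an invertible object, must $n$ be a prime power?}
\end{quote}

\noindent
There is an arithmetic reason to expect that it must. For other $n>1$ one has $\Phi_n(1)=1$,
so the dimensions of the projective objects would have to generate the unit ideal.
This does not happen for any non-semisimple group algebra, Taft algebra or small quantum group.
The purpose of this paper is to show that the answer is nevertheless negative.

\medskip

We proceed as follows. Section \ref{sec:background} fixes notation and states the results that we quote.
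In Section \ref{sec:cyclotomic} we call a finite tensor category \emph{$n$-cyclotomic} if it
categorifies $\Z[\zeta_n]$ in the sense of the question, and we make the arithmetic constraint precise.
It excludes all Hopf and quasi-Hopf algebras with the Chevalley property, but it leaves room for
categories whose dimensions are irrational.

Such categories are the subject of Section \ref{sec:exterior}. We consider modules over the
quantum exterior algebra of the generating object of a Temperley--Lieb fusion category, and compute
their stable Grothendieck rings. These examples meet the arithmetic constraint:

\begin{corA}
For every integer $h>1$ that is not a prime power there is a non-semisimple finite tensor
category in which the projective cover of the unit has Frobenius--Perron dimension
$2+2\cos(\pi/h)$, an algebraic unit.
\end{corA}

The stable Grothendieck rings of the simplest examples still have
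factors that belong to proper divisors of $h$. In Section \ref{sec:E8} we remove these factors for $h=30$ by
working over the quantum subgroup of type $E_8$. This gives our main result.

\begin{thmA}
Let $n=2^i3^j5^k$ with $i\ge0$ and $j,k\ge1$. There is an $n$-cyclotomic finite tensor
category over $\C$. It can be chosen to have the Chevalley property, to have a projective cover of the unit of
length three, and to be the representation category of a finite-dimensional weak Hopf algebra.
\end{thmA}

\noindent
To our knowledge these are the first such categories for any $n$ that is not a prime power.
The theorem answers the question above, but it does not determine all $n$ that occur.
In particular we obtain nothing for $n=12$ or $n=21$, and for ordinary Hopf algebras without the Chevalley
property the question stays open.

The ingredients of the construction are known. The $E_8$ fusion category goes back to Ocneanu's work on
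subfactors, and we use it in the form given by Kirillov and Ostrik \cite{KO}. The quantum exterior algebra
is the categorical form of the zigzag algebras of Huerfano and Khovanov \cite{HK}; compare
\cite{MOV} for the corresponding description of preprojective algebras. As a braided Hopf algebra it arises in
the partial semisimplification of quantum $\mathfrak{sl}_{2|1}$ studied by Creutzig and Lentner
\cite{CL}; see also \cite{Le}. That the Coxeter polynomial of $E_8$ is $\Phi_{30}$ is classical.
Our contribution is to combine these facts so that the cyclotomic relation is imposed by projective objects.

\section{Background}\label{sec:background}

All categories are linear over $\C$. For finite tensor categories, fusion categories and
Frobenius--Perron dimensions we follow \cite{EGNO}. We write $\Phi_n$ for the $n$-th cyclotomic
polynomial and use two elementary facts about it. First, $\Phi_n(1)=1$ if $n>1$ is not a prime power. Second,
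\begin{equation}\label{eq:Phi}
\Phi_n(x^a)=\Phi_{na}(x)\qquad\text{if every prime divisor of $a$ divides $n$.}
\end{equation}

\subsection{Stable Grothendieck rings}

Let $\cC$ be a finite tensor category. We denote its Grothendieck ring by $\Gr(\cC)$ and the projective cover of
a simple object $L$ by $P(L)$. The category has the \emph{Chevalley property} if tensor products of
simple objects are semisimple. It is \emph{integral} if all Frobenius--Perron dimensions are
integers; this is the case for representations of a finite-dimensional Hopf or quasi-Hopf algebra.

The projective objects of $\cC$ coincide with the injective ones and form a tensor ideal
\cite[Sec.\,2]{EO}. Dividing out the morphisms that factor through them gives the \emph{stable
category} $\underline{\cC}$, a monoidal triangulated category with finite-dimensional morphism spaces.
We call $\Kst(\cC):=K_0(\underline{\cC})$ the \emph{stable Grothendieck ring}. Let $J(\cC)\subset\Gr(\cC)$ be the
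ideal spanned by the classes of projective objects. The following is standard.

\begin{lem}\label{lem:Kst}
There is a ring isomorphism $\Gr(\cC)/J(\cC)\cong\Kst(\cC)$ given by $[X]\mapsto[X]$.
\end{lem}

\begin{proof}
Short exact sequences give distinguished triangles and projective objects are zero in $\underline{\cC}$,
so the map is well defined. Conversely, objects that are isomorphic in $\underline{\cC}$ become isomorphic in
$\cC$ after adding projective summands, and every distinguished triangle is isomorphic to one that comes from a
short exact sequence. Hence $[X]\mapsto[X]$ also defines an inverse. Both products are induced by $\otimes$.
\end{proof}

\subsection{Hopf algebras in the center}\label{ssec:Hopf}

Let $\cF$ be a fusion category and $B$ a Hopf algebra with invertible antipode in the Drinfeld center $\cZ(\cF)$.
Denote by ${}_B\cF$ the category of left $B$-modules in $\cF$. The coproduct and the half-braiding
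of $B$ define an action on the tensor product of two modules. This makes ${}_B\cF$ a rigid monoidal category,
and the forgetful functor ${}_B\cF\to\cF$ is exact, faithful and monoidal. Indeed, $B\otimes-$ is a Hopf monad
\cite{BLV}, and the modules over a Hopf monad on a rigid category form a rigid category \cite{BV}.

The free modules $B\otimes L$, with $L\in\cF$ simple, are projective, and their direct sum is a generator.
The unit object is simple. Thus ${}_B\cF$ is a finite tensor category.

\subsection{Temperley--Lieb categories and quantum subgroups}\label{ssec:TL}

For $h\ge4$ let $\cV_h$ be the braided fusion category of $\mathfrak{sl}_2$ at level $h-2$. Its simple objects are
$V_0=\one,V_1,\dots,V_{h-2}$. We put $V:=V_1$ and need the following properties.
\begin{enumerate}
\item[(i)] We have $\FP(V)=2\cos(\pi/h)$ and $V\otimes V\cong\one\oplus V_2$.
\item[(ii)] The braiding $c_{V,V}$ acts on the summand $V_2$ by a root of unity $\lambda$.
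\item[(iii)] Let $e$ be the projection of $V\otimes V$ onto $\one$ along $V_2$. Then $e_1=e\otimes\id_V$ and
$e_2=\id_V\otimes e$ obey the Temperley--Lieb relation
\begin{equation}\label{eq:TL}
e_1e_2e_1=\big(2\cos(\pi/h)\big)^{-2}\,e_1 .
\end{equation}
\end{enumerate}

Let $A$ be a connected commutative separable algebra in $\cV_h$. The category $\cE$ of $A$-modules is a fusion category.
The free module functor $F\colon\cV_h\to\cE$ is a tensor functor and lifts to a braided tensor functor
$\cV_h\to\cZ(\cE)$ \cite[Sec.\,3]{DMNO}. (Depending on conventions, the lift is braided for the reverse braiding.
This only replaces $\lambda$ by $\lambda^{-1}$.) We call $\cE$ a \emph{quantum subgroup} of $\cV_h$. The choice
$A=\one$ gives $\cE=\cV_h$.

\begin{thm}[\cite{KO}]\label{thm:KO}
For a quantum subgroup $\cE$ of $\cV_h$, the matrix of multiplication by $[F(V)]$ in the basis of simple objects is the
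adjacency matrix of a Dynkin diagram of type $A$, $D_{\mathrm{even}}$, $E_6$ or $E_8$ with Coxeter number $h$.
Each of these diagrams occurs. The diagram $E_8$ is obtained for $h=30$ and
$A=V_0\oplus V_{10}\oplus V_{18}\oplus V_{28}$.
\end{thm}

\section{Cyclotomic tensor categories}\label{sec:cyclotomic}

In the categorifications of \cite{Kh,LQ} the root of unity is the class of a grading shift. In a
general tensor category, tensoring with an invertible object takes over this role.

\begin{defi}\label{def:cyclotomic}
A finite tensor category $\cC$ is \emph{$n$-cyclotomic} if it has an invertible object $Q$ such that
$q\mapsto[Q]$ induces a ring isomorphism
\[
\Z[q]/(\Phi_n(q))\;\cong\;\Kst(\cC).
\]
\end{defi}

Such a category is not semisimple, since the stable category of a fusion category is zero.

\begin{prop}\label{prop:obstruction}
Let $n>1$ be not a prime power and let $\cC$ be $n$-cyclotomic.
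\begin{enumerate}
\item[\rm(i)] The Frobenius--Perron dimensions of the projective objects generate the unit ideal in the ring of
algebraic integers.
\item[\rm(ii)] If $\cC$ has the Chevalley property, then $\FP\,P(\one)$ is an algebraic unit and $\cC$ is not integral.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma \ref{lem:Kst}, the element $\Phi_n([Q])$ of $\Gr(\cC)$ lies in $J(\cC)$. Since $\FP(Q)=1$, its
Frobenius--Perron dimension is $\Phi_n(1)=1$.

(ii) For simple objects $L$ and $L'$ the object $L'\otimes L^*$ is semisimple. Therefore
\[
\dim\Hom(P(\one)\otimes L,L')=[L'\otimes L^*:\one]=\dim\Hom(\one,L'\otimes L^*)=\delta_{L,L'} .
\]
Thus $P(L)\cong P(\one)\otimes L$, and $\FP\,P(\one)$ divides the dimension of every projective object.
By (i) it is a unit. If it were an integer it would be $1$. Then $\one$ would be projective and $\cC$ semisimple, a contradiction.
\end{proof}

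\section{Quantum exterior algebras}\label{sec:exterior}

We now construct categories with the Chevalley property in which $P(\one)$ has irrational dimension.

\subsection{The Hopf algebra}

Fix integers $h\ge4$ and $a\ge1$. Choose a root of unity $\xi$ and a positive integer $m$ such that
\begin{equation}\label{eq:choices}
\xi^{a^2}\lambda=-1,\qquad \xi^m=1,\qquad 2ha\mid m .
\end{equation}
This is possible because $\lambda$ is a root of unity. Let $\cP$ be the category of $\Z/m$-graded vector spaces with
trivial associator, and let $Y$ be its simple object of degree $1$. We endow $\cP$ with the braiding that acts on
$Y^i\otimes Y^j$ by $\xi^{ij}$. In the braided fusion category $\cV_h\boxtimes\cP$ set
\[
W:=V\boxtimes Y^a,\qquad U:=\one\boxtimes Y^{2a},\qquad \Sigma:=V_2\boxtimes Y^{2a}.
\]
Then $W\otimes W=U\oplus\Sigma$, and by \eqref{eq:choices} the braiding $c_{W,W}$ acts on $\Sigma$ as $-\id$.

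\begin{defi}
The \emph{quantum exterior algebra} $B=\bigoplus_{d\ge0}B_d$ is the quotient of the tensor algebra $T(W)$ by the two-sided ideal $I$
generated by $\Sigma$.
\end{defi}

\begin{lem}\label{lem:B}
We have $B_0=\one$, $B_1=W$, $B_2\cong U$ and $B_d=0$ for $d\ge3$. Moreover, $B$ is a graded Hopf algebra in
$\cV_h\boxtimes\cP$ with invertible antipode.
\end{lem}

\begin{proof}
The statements in degrees at most two are clear. The object $B_3$ is the quotient of $W^{\otimes3}$ by the sum of
$\Sigma\otimes W=\ker e_1$ and $W\otimes\Sigma=\ker e_2$. Here $e_1$ and $e_2$ are the idempotents of Section
\ref{ssec:TL}, tensored with the identity of $Y^{3a}$. The quotient $W^{\otimes3}/\ker e_1\cong U\otimes W$ is simple.
Hence $B_3\ne0$ would force $\ker e_2\subset\ker e_1$. In that case $e_1(\id-e_2)=0$, and so $e_1e_2e_1=e_1$. This
contradicts \eqref{eq:TL}, because $2\cos(\pi/h)>1$ and $e_1\neq 0$. Thus $B_3=0$. Since $B$ is generated in degree one,
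all higher components vanish as well.

The tensor algebra is a graded braided bialgebra in which $W$ is primitive. The component
$T(W)_2\to T(W)_1\otimes T(W)_1$ of its coproduct is $\id+c_{W,W}$, which vanishes on $\Sigma$. So $\Sigma$ is
primitive. As the coproduct is an algebra morphism, it maps $I$ into $I\otimes T(W)+T(W)\otimes I$.
Therefore $B$ is a graded bialgebra. Since $B_0=\one$, it has an antipode. The antipode is $\id$ on $B_0$ and
$-\id$ on $B_1$. Being a braided anti-homomorphism, it acts on $B_2$ as the restriction of $c_{W,W}$ to $U$.
It is thus invertible.
\end{proof}

\subsection{The category of modules}

Let $\cE$ be a quantum subgroup of $\cV_h$ and put $\cF:=\cE\boxtimes\cP$. The braided tensor functors
$\cV_h\to\cZ(\cE)$ and $\cP\to\cZ(\cP)$ combine to a braided tensor functor $\cV_h\boxtimes\cP\to\cZ(\cF)$. It takes $B$ to a
Hopf algebra in $\cZ(\cF)$, which we again call $B$. By Section \ref{ssec:Hopf} we obtain a finite tensor category
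\[
\cC(\cE,a):={}_B\cF .
\]
The choices of $\xi$ and $m$ are suppressed in the notation. With $v:=[F(V)]$ and $y:=[Y]$ we have
$\Gr(\cF)=\Gr(\cE)[y]/(y^m-1)$, and the class of $B$ in this ring is
\begin{equation}\label{eq:b}
b=1+v\,y^a+y^{2a}.
\end{equation}

\begin{prop}\label{prop:modules}
Let $\cC=\cC(\cE,a)$.
\begin{enumerate}
\item[\rm(i)] The simple objects of $\cC$ are the simple objects $L$ of $\cF$, with $B$ acting through the counit.
The category $\cC$ has the Chevalley property.
\item[\rm(ii)] The projective cover of $L$ is $B\otimes L$. In particular, $P(\one)$ has length three and
$\FP\,P(\one)=2+2\cos(\pi/h)$.
\item[\rm(iii)] The forgetful functor induces a ring isomorphism
\[
\Kst(\cC)\;\cong\;\Gr(\cE)[y]\big/\big(y^m-1,\ 1+v\,y^a+y^{2a}\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) The ideal $B_+=B_1\oplus B_2$ is nilpotent. Hence for a simple module $M$ the submodule $B_+M$ is proper, and so it is zero.
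Thus $B$ acts through the counit, and $M$ is simple in $\cF$. Conversely, every simple object of $\cF$ gives a simple module
in this way. The modules on which $B$ acts through the counit form a tensor subcategory equivalent to the semisimple category $\cF$.

(ii) The module $B\otimes L$ is projective, and $\Hom_\cC(B\otimes L,L')\cong\Hom_\cF(L,L')$ for every simple $L'$.
It is therefore the projective cover of $L$. The object $F(V)$ has dimension $2\cos(\pi/h)<2$, so it is simple.
The remaining claims follow from \eqref{eq:b}.

(iii) By (i), the forgetful functor induces a ring isomorphism $\Gr(\cC)\cong\Gr(\cF)$. By (ii), it maps
$J(\cC)$ onto $b\,\Gr(\cF)$. Now apply Lemma \ref{lem:Kst}.
\end{proof}

\begin{cor}\label{cor:unit}
For every integer $h>1$ that is not a prime power there is a non-semisimple finite tensor
category in which the projective cover of the unit has Frobenius--Perron dimension
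$2+2\cos(\pi/h)$, an algebraic unit.
\end{cor}

\begin{proof}
We have $h\ge6$, so we can take $\cC(\cV_h,1)$. Write $2+2\cos(\pi/h)=(1-\omega)(1-\omega^{-1})$ with
$\omega=-\mathrm e^{\pi\mathrm i/h}$. The order of $\omega$ is $h$ for odd $h$ and $2h$ for even $h$.
In both cases it is not a prime power, so $1-\omega$ is a unit.
\end{proof}

\section{The quantum subgroup of type $E_8$}\label{sec:E8}

From now on $h=30$, and $\cE_8$ denotes the quantum subgroup of type $E_8$ from Theorem \ref{thm:KO}.

\subsection{The fusion ring}

Label the classes of the simple objects of $\cE_8$ as follows:
\[
\begin{array}{ccccccccccccc}
&&&&&&&&x_7\\
&&&&&&&&|\\
x_0&-&x_1&-&x_2&-&x_3&-&x_4&-&x_5&-&x_6
\end{array}
\]
The product $v\,x_i$ is the sum of the neighbors of $x_i$. Set
\[
\Psi(t):=t^8-7t^6+14t^4-8t^2+1 .
\]

\begin{lem}\label{lem:E8}
The assignment $t\mapsto v$ induces a ring isomorphism $\Z[t]/(\Psi)\cong\Gr(\cE_8)$. The class of every simple object is
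represented by an even or by an odd polynomial.
\end{lem}

\begin{proof}
We first locate the unit. Since $F(V)$ is simple, the unit has a single neighbor, so it is $x_0$, $x_6$ or $x_7$.
Write $d=2\cos(\pi/30)$, so that $1.98<d<2$. The eigenvector equation for the Frobenius--Perron dimensions, read along the three legs, gives
\[
\FP(x_4)=(d^4-3d^2+1)\,\FP(x_0)=(d^2-1)\,\FP(x_6)=d\,\FP(x_7).
\]
The first of the three coefficients is the largest. As the unit has the smallest dimension among all simple objects, it is $x_0$.

From the diagram we now read off
\[
x_1=v,\qquad x_2=v^2-1,\qquad x_3=v^3-2v,\qquad x_4=v^4-3v^2+1 .
\]
The equation $vx_4=x_3+x_5+x_7$ gives $x_5+x_7=v^5-4v^3+3v$. From $v(x_5+x_7)=2x_4+x_6$ and $vx_6=x_5$ we then get
\[
x_6=v^6-6v^4+9v^2-2,\qquad x_5=v^7-6v^5+9v^3-2v ,
\]
and $x_7$ is the odd polynomial $v^5-4v^3+3v-x_5$. Thus $v$ generates $\Gr(\cE_8)$ as a ring. The relation $vx_5=x_4+x_6$ reads
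$\Psi(v)=0$. We obtain a surjection $\Z[t]/(\Psi)\to\Gr(\cE_8)$ between free abelian groups of rank eight,
which must be an isomorphism.
\end{proof}

\begin{lem}\label{lem:Cox}
In $\Z[x^{\pm1}]$ we have $\;x^8\,\Psi(x+x^{-1})=\Phi_{30}(x^2)=\Phi_{60}(x)$.
\end{lem}

\begin{proof}
Put $z=x^2$ and $w=z+z^{-1}$, so that $(x+x^{-1})^2=w+2$. Then
\[
\Psi(x+x^{-1})=w^4+w^3-4w^2-4w+1=z^{-4}\,(z^8+z^7-z^5-z^4-z^3+z+1).
\]
The polynomial in parentheses is $\Phi_{30}(z)$. The second equality is a case of \eqref{eq:Phi}.
\end{proof}

\subsection{The stable Grothendieck ring}

\begin{prop}\label{prop:E8}
Suppose that every prime divisor of $a$ is one of $2,3,5$. Then
\[
\Kst(\cC(\cE_8,a))\;\cong\;\Z[y]/(\Phi_{60a}(y)),
\]
where $y$ is the class of the invertible object $Y$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:modules}(iii) and Lemma \ref{lem:E8}, the ring in question is
\[
\Z[v,y^{\pm1}]\big/\big(\Psi(v),\ y^m-1,\ 1+v\,y^a+y^{2a}\big).
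\]
The last relation is equivalent to $v=-(y^a+y^{-a})$, so it eliminates $v$. As $\Psi$ is even, Lemma \ref{lem:Cox} and
\eqref{eq:Phi} turn the first relation into $\Phi_{60}(y^a)=\Phi_{60a}(y)=0$. By \eqref{eq:choices}, $60a$ divides $m$.
Hence the relation $y^m=1$, and with it the invertibility of $y$, follows from $\Phi_{60a}(y)=0$.
\end{proof}

To reach the values of $n$ that are not divisible by $4$ we pass to a subcategory. By Lemma \ref{lem:E8}, and because $m$ is even, the
ring $\Gr(\cF)$ has a $\Z/2$-grading in which $v$ and $y$ are odd and all simple classes are homogeneous. This defines a
grading $\cF=\cF_+\oplus\cF_-$ of the fusion category. If $a$ is odd, then $B$ lies in $\cF_+$ by \eqref{eq:b}. In that case
$\cC(\cE_8,a)=\cC_+\oplus\cC_-$ is graded too, where $\cC_\pm$ consists of the modules whose underlying object lies in $\cF_\pm$.
The even part $\cC_+(\cE_8,a)={}_B\cF_+$ is a finite tensor category.

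\begin{prop}\label{prop:even}
Suppose that every prime divisor of $a$ is $3$ or $5$. Then
\[
\Kst(\cC_+(\cE_8,a))\;\cong\;\Z[z]/(\Phi_{30a}(z)),
\]
where $z$ is the class of the invertible object $Y^2$.
\end{prop}

\begin{proof}
The direct sum decomposition $\cC_+\oplus\cC_-$ induces compatible decompositions of $\Gr$ and $J$. Hence $\Kst(\cC_+)$ is the
even part of the ring in Proposition \ref{prop:E8}. In that ring $y$ is odd, and $\Phi_{60a}(y)=\Phi_{30a}(y^2)$ by
\eqref{eq:Phi}. The even part is thus $\Z[y^2]/(\Phi_{30a}(y^2))$.
\end{proof}

\begin{thm}\label{thm:main}
Let $n=2^i3^j5^k$ with $i\ge0$ and $j,k\ge1$. There is an $n$-cyclotomic finite tensor
category over $\C$. It can be chosen to have the Chevalley property, to have a projective cover of the unit of
length three, and to be the representation category of a finite-dimensional weak Hopf algebra.
\end{thm}

\begin{proof}
We distinguish three cases.

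If $i\ge2$, take $\cC=\cC(\cE_8,n/60)$ and $Q=Y$, and apply Proposition \ref{prop:E8}.

If $i=1$, take $\cC=\cC_+(\cE_8,n/30)$ and $Q=Y^2$, and apply Proposition \ref{prop:even}.

If $i=0$, take $\cC=\cC_+(\cE_8,n/15)$ and $Q=Y^4$. By Proposition \ref{prop:even}, $\Kst(\cC)=\Z[z]$ with $z$ a primitive $2n$-th
root of unity. Then $[Q]=z^2$ is a primitive $n$-th root of unity. It generates the ring, because $z=-(z^2)^{(n+1)/2}$.

In each case the Chevalley property and the length of $P(\one)$ follow from Proposition \ref{prop:modules}.
Finally, compose the forgetful functor $\cC\to\cF$ with the action of $\cF$ on itself. The result is an exact faithful monoidal functor from $\cC$ to
the category of bimodules over the semisimple algebra $\C^r$, where $r$ is the rank of $\cF$. By reconstruction
\cite[Sec.\,7.23]{EGNO}, $\cC$ is equivalent to the representation category of a finite-dimensional weak Hopf algebra.
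\end{proof}

\begin{rem}
In these examples $\FP\,P(\one)=2+2\cos(\pi/30)$, which has norm $\Psi(-2)=1$, as Proposition \ref{prop:obstruction} requires.
By the same proposition, the weak Hopf algebra in Theorem \ref{thm:main} cannot be replaced by a Hopf or quasi-Hopf algebra
with the Chevalley property.
\end{rem}

\begin{rem}
The diagram $E_8$ is the only one for which the construction leaves the prime powers. To see this, let $\cE$ be any quantum
subgroup of $\cV_h$. The eigenvalues of $v$ are the numbers $2\cos(\pi\epsilon/h)$, with $\epsilon$ an exponent of the Dynkin diagram.
By Proposition \ref{prop:modules}(iii), the eigenvalues of $y^{2a}$ on $\Kst\otimes\C$ are then the numbers
$\mathrm e^{\pm2\pi\mathrm i\epsilon/h}$. For odd $a$ the same holds on the even part, because $y$ exchanges the two parts.
If the ring is a domain, these eigenvalues must all be Galois conjugate, so every exponent must be prime to $h$. This leaves $E_8$ and
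the diagrams $A_{p-1}$ with $p$ prime. For the latter the ring is $\Z[y]/(\Phi_p(y^{2a}))$, which is not a domain, and its even part
$\Z[z]/(\Phi_p(z^a))$ is a domain only if $a$ is a power of $p$. Further values of $n$ would therefore need a different construction.
\end{rem}

\begin{thebibliography}{DMNO}

\bibitem[BLV]{BLV} A.~Brugui\`eres, S.~Lack, and A.~Virelizier, \emph{Hopf monads on monoidal categories},
Adv.\ Math.\ 227 (2011) 745--800.

\bibitem[BV]{BV} A.~Brugui\`eres and A.~Virelizier, \emph{Hopf monads}, Adv.\ Math.\ 215 (2007) 679--733.

\bibitem[CL]{CL} T.~Creutzig and S.D.~Lentner, \emph{Affine $\mathfrak{sl}_2$ at admissible levels and quantum
$\mathfrak{sl}_{2|1}$}, preprint arXiv:2609.12895.

\bibitem[DMNO]{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych, and V.~Ostrik, \emph{The Witt group of non-degenerate braided
fusion categories}, J.\ reine angew.\ Math.\ 677 (2013) 135--177.

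\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \emph{Tensor Categories}
(American Mathematical Society, Providence 2015).

\bibitem[EO]{EO} P.~Etingof and V.~Ostrik, \emph{Finite tensor categories}, Moscow Math.\ J.\ 4 (2004) 627--654.

\bibitem[HK]{HK} R.S.~Huerfano and M.~Khovanov, \emph{A category for the adjoint representation},
J.\ Algebra 246 (2001) 514--542.

\bibitem[Kh]{Kh} M.~Khovanov, \emph{Hopfological algebra and categorification at a root of unity: the first steps},
J.\ Knot Theory Ramif.\ 25 (2016) 1640006.

\bibitem[KO]{KO} A.~Kirillov Jr.\ and V.~Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE
classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv.\ Math.\ 171 (2002) 183--227.

\bibitem[LQ]{LQ} R.~Laugwitz and Y.~Qi, \emph{A categorification of cyclotomic rings},
Quantum Topology 13 (2022) 539--577.

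\bibitem[Le]{Le} S.D.~Lentner, \emph{Lecture notes on Nichols algebras}, preprint arXiv:2602.00651.

\bibitem[MOV]{MOV} A.~Malkin, V.~Ostrik, and M.~Vybornov, \emph{Quiver varieties and Lusztig's algebra},
Adv.\ Math.\ 203 (2006) 514--536.

\bibitem[Mi]{Mi} D.~Mirmohades, \emph{Categorification of the ring of cyclotomic integers for products of two primes},
preprint (2015).

\end{thebibliography}

\end{document}
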